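\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Partially classical limit of the Nelson model\\ up to the kinetic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the renormalized Nelson model with a small coupling constant $\lambda$ and with the Bose field close to a coherent state of amplitude $\alpha/\lambda$. Ginibre, Nironi and Velo proved that for $\alpha$ of finite energy and for bounded times, the particles move in a classical free field, up to an error $O(\lambda^{1/2})$ in norm. For a massive field and any square integrable $\alpha$, we prove that the error is $O(\lambda)$ for bounded times and $O(\lambda\,t^{1/2}\log^4t)$ for large times. The factor $\lambda\,t^{1/2}$ is optimal. If the classical field has a finite logarithmic moment in space, the logarithm disappears, and the approximation holds if and only if $\lambda^2t$ tends to zero. The same results hold for a massless field under an infrared condition on $\alpha$. No cutoff and no smallness of $\alpha$ are assumed.
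\end{abstract}

\noindent AMS Classification: Primary 81T10. Secondary 81Q20, 35Q41.

\noindent Key words: Nelson model, classical limit, kinetic time scale.

\section{Introduction}

A Bose field which is macroscopically excited and weakly coupled to matter should act on matter as a prescribed classical field. For the Nelson model without cutoff, this was proved on bounded time intervals by Ginibre, Nironi and Velo \cite{GNV}, using the coherent state method of Hepp \cite{H}. In this paper we determine how accurate that approximation is and how long it lasts.

The model describes a fixed number $p$ of particles in $\R^3$, with positions $x_j$ and momenta $P_j$, and a scalar field of mass $\mu\geq0$. Units are chosen so that the particles have mass one. The Hilbert space is ${\cal H}=L^2(\R^{3p})\otimes{\cal F}$, where $\cal F$ is the Fock space, with vacuum $\Omega$ and number operator $N$. We set $\omega=(k^2+\mu^2)^{1/2}$, $f=(2\pi)^{-3/2}(2\omega)^{-1/2}$ and
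\[
H_0=H_{01}+H_{02}=\sum_jP_j^2/2+\int dk\ \omega\,a^*a .
\]
The Hamiltonian with coupling constant $\lambda>0$ and cutoff $\sigma$ is $H_\sigma=H_0+\lambda\varphi_\sigma+\lambda^2p\,e_\sigma$, where
\[
\varphi_\sigma=\sum_j\int_{|k|\leq\sigma}dk\,f\,\big(a(k)e^{ik\cdot x_j}+a^*(k)e^{-ik\cdot x_j}\big),\qquad
e_\sigma=\int_{|k|\leq\sigma}\frac{f^2\,dk}{\omega+k^2/2}.
\]
By results of Nelson \cite{N} for $\mu>0$ and of Fr\"ohlich \cite{F} for $\mu=0$, $\exp(-itH_\sigma)$ converges strongly to a unitary group $U(t)$ as $\sigma\to\infty$ (see \cite[Proposition 2.4]{GNV}).

Let $\alpha\in L^2(\R^3)$, let $\alpha(t)=e^{-it\omega}\alpha$, and let $C(\alpha)=\exp(a^*(\alpha)-a(\bar\alpha))$ be the Weyl operator. The fluctuations around the coherent state evolve with
\begin{equation}\label{W}
W(t,s)=C(\alpha(t)/\lambda)^*\,U(t-s)\,C(\alpha(s)/\lambda).
\end{equation}
This is to be compared with the propagator $V(t,s)$ of $H_0+{\cal A}(t)$, where
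\begin{equation}\label{A}
{\cal A}(t)=\sum_jA(t,x_j),\qquad A(t,x)=2\,{\rm Re}\int dk\ g(k)\,e^{i(k\cdot x-\omega t)},\qquad g=f\alpha .
\end{equation}
It is shown in \cite{GNV} that if also $\omega^{1/2}\alpha\in L^2$, then for $t,s$ in a compact interval $I$
\begin{equation}\label{old}
\|(W(t,s)-V(t,s))\Psi\|\leq C_I\,\lambda^{1/2}\,\|(1+H_0)^{1/2}\Psi\| .
\end{equation}
The same limit has since been studied for general states of the field, with a cutoff and at fixed times, by Correggi, Falconi and Olivieri \cite{CFO}; see also \cite[Remark 2.4]{BCFF} on its commutation with renormalization. For the renormalized model, the mean field limit $p\to\infty$ is treated in \cite{AF} and in \cite{FLLM}, where a norm approximation is obtained with constants growing at least exponentially in time. Another weak coupling scaling is considered in \cite{CM}.

The size of the error can be guessed as follows. A particle which is faster than the bosons emits Cherenkov radiation at a rate of order $\lambda^2$, whereas $V$ conserves $N$. The error should therefore be of order $\lambda|t-s|^{1/2}$, and the approximation should fail at the kinetic time $\lambda^{-2}$. Let
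\[
\Lambda=N+\log(e+H_{01}),\qquad \gamma=(1+k^2)^{1/4}g,\qquad T=3+|t-s| .
\]
We shall prove that for all $\alpha\in L^2$, all $\lambda$ and all $t,s$
\begin{equation}\label{new}
\|(W(t,s)-V(t,s))\Psi\|\leq C\,\lambda\,\Theta(T)\,\|\Lambda^{1/2}\Psi\| ,
\end{equation}
where, with $F$ denoting the Fourier transform,
\begin{itemize}
\item[(a)] $\Theta=T^{1/2}\log^4T$ if $\gamma\in L^2$,
\item[(b)] $\Theta=T^{1/2}$ if $\log^4(e+|x|)\,F^{-1}\gamma\in L^2$,
\item[(c)] $\Theta=T^{2/3}\log^2T$ in the remaining case $\mu=0$, $\gamma\notin L^2$.
\end{itemize}
For $\mu>0$, case (a) covers every $\alpha$ for which (\ref{W}) is defined, and $\Lambda\leq C(1+H_0)$. For $\mu=0$, case (a) requires $|k|^{-1/2}\alpha\in L^2$, and the weights in (\ref{old}) and (\ref{new}) are not comparable. We also prove a lower bound of order $\lambda T^{1/2}$ for every $\alpha$. Thus (b) is sharp and (a) is sharp up to the logarithm. We do not decide whether $\Theta=T^{1/2}$ is possible for all $\alpha\in L^2$.

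The proof does not use the dressing transformation. We estimate the first two terms of the Dyson series, and deduce (\ref{new}) from those estimates and from unitarity. That step adapts the a priori estimates for unbounded rough drivers of Bailleul and Gubinelli \cite{BG} and of Deya, Gubinelli, Hofmanov\'a and Tindel \cite{DGHT}. The main difficulty is that $A$ is large and has no rate of decay in time. It is familiar from the Zakharov and Klein--Gordon--Schr\"odinger systems, where global estimates have been obtained in dimension at least four \cite{CHN}, and in dimension three with angular regularity or radial symmetry \cite{GLNW,BC}. We show that a free wave can act effectively on the particles only in a logarithmic number of disjoint time intervals. The estimate on a single interval is related to the convolution estimates of Bejenaru and Herr \cite{BH}.

Section 2 contains the estimates of the Dyson terms. Section 3 is devoted to the behaviour of $V$ for large times. In Section 4 we compare $W$ with $V$. The main results are Propositions 4.2 and 4.3.

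We end this introduction with some notation. We write $\|\cdot\|_q$ for the norm in $L^q(\R^3)$ and $\langle\cdot\rangle=(1+|\cdot|^2)^{1/2}$. Constants $C,c$ depend only on $p$ and $\mu$ unless otherwise stated. Time intervals are compact, and are called disjoint if their interiors are. Writing $J=J'\cup J''$ means that $J=[s,t]$, $J'=[s,u]$, $J''=[u,t]$, and then $\delta R=R(J)-R(J')-R(J'')$ for a function $R$ of intervals. We use the nondecreasing functions of the length
\[
\ep(J)=\min(1,|J|)^{1/10},\qquad \ell(J)=|J|^{1/2}/\ep(J)=\max(|J|^{2/5},|J|^{1/2}).
\]
For an operator $Y$ in $\cal H$ and $m=0,1,2$ we set
\[
\|Y\|_{(m)}=\max_{n=0,\dots,3-m}\|\Lambda^{n/2}\,Y\Lambda^{-(n+m)/2}\| ,
\]
so that $\|YY'\|_{(m+m')}\leq\|Y\|_{(m)}\|Y'\|_{(m')}$ for $m+m'\leq2$.

\section{The quantum theory to second order}

In this section the classical field is absent. Let $\varphi(t)=e^{itH_0}\varphi_\sigma e^{-itH_0}$. The coefficients of $\lambda$ and $\lambda^2$ in the Dyson series of $H_\sigma$ are
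\begin{equation}\label{Y}
Y_1(J)=-i\int_Jdt\,\varphi(t),\qquad Y_2(J)=-\iint_{s<t,\ s,t\in J}ds\,dt\,\varphi(t)\varphi(s)-ip\,e_\sigma|J| .
\end{equation}
For $J=J'\cup J''$ they satisfy
\begin{equation}\label{chen}
\delta Y_1=0,\qquad \delta Y_2=Y_1(J'')Y_1(J').
\end{equation}
We estimate them uniformly in $\sigma$. When a particle of momentum $P$ emits a boson of momentum $k$, the free energy changes by
\[
\Phi(P,k)=\Phi_0(k)-P\cdot k,\qquad \Phi_0=\omega+k^2/2 .
\]
We write $\rho=|k|$.

\begin{lemma}\label{dens}
For any $P$, the image of the measure $|k|^{-1}dk$ under $\Phi(P,\cdot)$ has density at most $8\pi$. The same holds if $\omega$ is replaced by zero in $\Phi$.
\end{lemma}

\begin{proof}
By continuity we may assume $P\neq0$. In polar coordinates, the density at $E$ is $2\pi/|P|$ times the measure of the set of $\rho>0$ where $|u(\rho)|\leq|P|$, with
\[
u(\rho)=\rho/2+(\omega-\mu)/\rho+(\mu-E)/\rho .
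\]
The middle term is nonnegative and nondecreasing. If $E\geq\mu$, then $u'\geq1/2$, and if $E<\mu$, then $u\geq\rho/2$. In both cases the measure is at most $4|P|$. For the last statement, replace $\omega$ and $\mu$ by zero.
\end{proof}

The next lemma is the only place where the value of $e_\sigma$ matters.

\begin{lemma}\label{self}
For $T>0$ let
\[
\Sigma(P)=\int_{|k|\leq\sigma}dk\,f^2\Big\{\int_0^Td\tau\,(T-\tau)e^{-i\tau\Phi(P,k)}+iT/\Phi_0\Big\}.
\]
Then $|\Sigma(P)|\leq CT\log(e+P^2+T^{-1})$.
\end{lemma}

\begin{proof}
The integral over $\tau$ equals
\[
-iT/\Phi+(1-e^{-iT\Phi})/\Phi^2=-iT(\Phi-i/T)^{-1}+O\big(T^2(1+T|\Phi|)^{-2}\big).
\]
The remainder contributes $O(T)$ by Lemma \ref{dens}. It remains to estimate the integral of $f^2\{(\Phi-i/T)^{-1}-\Phi_0^{-1}\}$.

If $|P|\leq1/2$ or $\rho\geq4|P|$, then $|P|\rho\leq\Phi_0/2$, and the bracket is bounded by $C|P|\rho\,\Phi_0^{-2}+C\Phi_0^{-1}(1+T\Phi_0)^{-1}$. Since $\Phi_0\geq\rho+\rho^2/2$, that region contributes at most $C\log(e+T^{-1})$.

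Let now $|P|>1/2$ and $\rho\leq4|P|$. The term $\Phi_0^{-1}$ contributes at most $C\log(e+P^2)$. After integration over the angles, the other term is bounded by
\begin{equation}\label{ang}
\frac C{|P|}\int_0^{4|P|}d\rho\,\Big(\pi+\log\frac{\Phi_0+|P|\rho}{|\Phi_0-|P|\rho|}\Big).
\end{equation}
The product of $\Phi_0-|P|\rho$ and $\omega-\rho^2/2+|P|\rho$ is a polynomial $-\frac14\prod_{i=1}^4(\rho-\rho_i)$. The second factor and $\Phi_0+|P|\rho$ are $O(P^2)$. The ratio in (\ref{ang}) is therefore at most $C\prod_i(|P|/|\rho-\rho_i|)$, and (\ref{ang}) is bounded.
\end{proof}

We fix an open ball $\cal B\subset\R^3$ of radius one, so far from the origin that $|P|\rho\geq\Phi_0+1$ for $P\in\cal B$ and $2\leq\rho\leq3$. We denote by $\cal E$ the set of unit vectors $\psi\otimes\Omega$ with $F\psi$ supported in ${\cal B}^p$. That set is invariant under $e^{itH_0}$ and contains both symmetric and antisymmetric $\psi$.

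\begin{prop}\label{dyson}
1) For all $\sigma$ and $J$,
\begin{equation}\label{Yest}
\|Y_1(J)\|_{(1)}\leq C\ell(J),\qquad\|Y_2(J)\|_{(2)}\leq C\ell(J)^2 .
\end{equation}
2) If $\sigma\geq3$, $|J|\geq1$ and $\Psi\in\cal E$, then $\|Y_1(J)\Psi\|\geq c|J|^{1/2}$.
\end{prop}

\begin{proof}
1) Let $T=|J|$ and $\ell=\ell(J)$. We work in the momentum representation and bound kernels in modulus. Define the decreasing function of $|E|$
\[
m(E)=\ep(J)^{-1}\,T\,(1+T|E|)^{-9/10}.
\]
By Lemma \ref{dens}, for all $P$ and $E$,
\begin{equation}\label{m}
\int dk\,f^2\,m(E+\Phi(P,k))^2\leq C\ell^2 .
\end{equation}
Consider one emission or absorption, which changes the momentum of a particle from $P$ to $P'$ and changes $H_0$ by $E$. Then $|P'^2-P^2|/2\leq|E|+\mu+|P|+|P'|$, so that $P'^2\leq C(1+P^2+|E|)$. Hence that step multiplies $\Lambda$ by at most $C\log(e+|E|)$. Moreover
\begin{equation}\label{lg}
\log(e+|E|)\leq C\ep(J)^{-1}(1+T|E|)^{1/10}.
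\end{equation}

Let $\cal M$ be the operator of emission by any of the particles with amplitude $f(k)m(\Phi(P_j,k))$. By (\ref{m}), $\cal M$ and ${\cal M}^*$ have norm at most $C\ell(n+1)^{1/2}$ on the subspace with $n$ bosons. By (\ref{lg}), the kernels of $\Lambda^{i/2}Y_1\Lambda^{-i/2}$, $i=0,1,2$, are dominated by that of $C({\cal M}+{\cal M}^*)$. This proves the first estimate.

In $Y_2$, let $E_1,E_2$ be the changes of $H_0$ at the times $s<t$, and let $E_3=E_1+E_2$. Up to a phase, the time integral is the second divided difference of $x\mapsto e^{iTx}$ at $0,E_2,E_3$. It is therefore bounded by
\[
CT^2(1+T\max|E_i|)^{-1}(1+T\min|E_i|)^{-1}.
\]
After conjugation with $1$ or $\Lambda^{1/2}$, this gives by (\ref{lg}) at most
\[
C\,m(\max|E_i|)\,m(\min|E_i|)\leq C\,m(E_1)m(E_2)+C\,m(E_3)m(E_i),
\]
where in the last term $i\in\{1,2,3\}$ can be chosen freely. The first term is dominated by $C({\cal M}+{\cal M}^*)^2$. For the second term there are four cases.

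(i) Two emissions. We take $i=1$, and apply (\ref{m}) to the second boson and then to the first one. The norm on $n$ bosons is at most $C\ell^2(n+1)$. Two absorptions give the adjoint kernel, with $i=2$.

(ii) Particle $j$ absorbs a boson $k$ which was present initially and particle $j'$ emits a boson $k'$, in either order. We take $i=3$. The initial and final configurations arise from a common one with $n-1$ bosons and momenta $P_1,\dots,P_p$, by the emission of $k$ by $j$ and of $k'$ by $j'$ respectively. When that configuration is fixed, the kernel is
\[
n\,f(k)f(k')\,m\big(\Phi(P_{j'},k')-\Phi(P_j,k)\big)^2 .
\]
Its norm is at most $Cn\ell^2$, by (\ref{m}) and the Schur test with weight $f$.

(iii) Particle $j$ emits a boson $k$ which is absorbed by $j'\neq j$. We take $i=3$. Here $E_3=k^2-k\cdot(P_j-P_{j'})$, and $-E_3$ has the same form in terms of $-k$ and of the final momenta. The Schur test and the last statement of Lemma \ref{dens} give the bound $C\ell^2$.

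(iv) The boson is reabsorbed by the particle which emitted it. For those terms we do not take the modulus. Together with the counterterm they add up to $-\sum_j\Sigma(P_j)$, which is bounded by $C\ell^2\Lambda$ by Lemma \ref{self}.

2) We restrict the emitted boson to $2\leq\rho\leq3$. The emitting particle then leaves $\cal B$, so that the contributions of different particles are orthogonal. For $P\in\cal B$, the image under $\Phi(P,\cdot)$ of the restriction of $f^2dk$ to that shell has density at least $c$ on $[-1,1]$. Hence
\[
\|Y_1(J)\Psi\|^2\geq c\int_{-1}^1dE\,E^{-2}\sin^2(TE/2)\geq cT .\qedhere
\]
\end{proof}

\section{The limiting theory for large times}

Let $\alpha\in L^2$. By the Sobolev inequality, $\|A(t)\|_3\leq C\|\alpha\|_2$. For a real potential in $L^\infty(\R,L^3)$, the one-particle Schr\"odinger equation has a unitary propagator which satisfies the Strichartz estimates locally in time \cite{Ya}. By those estimates and the Duhamel formula, it depends continuously on the potential. The operator $V(t,s)$ is the tensor product of $p$ copies of that propagator and of $e^{-i(t-s)H_{02}}$. In this section we control $V$ by means of the operators
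\[
X(J)=\int_Jdt\ e^{itH_{01}}{\cal A}(t)\,e^{-itH_{01}}
\]
in $L^2(\R^{3p})$. They are bounded if $\alpha$ has compact support, and the estimates below extend them by continuity to all $\alpha\in L^2$.

We decompose the field into thin shells. Let $c_0=10^{-2}$ and write $1=\sum_K\chi_K^2$, where $K\in(1+c_0/2)^{\mathbb Z}$, $\chi_K=\chi(\rho/K)$, and $\chi\geq0$ is smooth and supported in $[1,1+c_0]$. If $\mu>0$, we merge all the terms with $K\leq K_0$ into a single one, still called $\chi_{K_0}^2$. The number $K_0\leq1/2$ depends only on $\mu$ and is chosen in the proof of Lemma \ref{square}. In all cases $\omega\leq CK$ on the support of $\chi_K$. We define
\begin{align*}
D_K(\tau,x)&=\int dk\,\chi_K^2\,e^{i(k\cdot x-\tau\omega)},\\
Z_K(J)&=\int_Jdt\int dk\,\chi_K^2\,g\,e^{-it\omega}e^{ik\cdot(x+tP)} .
\end{align*}
The operator $Z_K(J)$ acts in $L^2(\R^3)$, and $X(J)$ is the sum of $Z_K(J)+Z_K(J)^*$ over $K$ and over the particles. We begin with a decay estimate for localized data.

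\begin{lemma}\label{decay}
1) $\|D_K(\tau)\|_\infty\leq CK^3(1+K|\tau|)^{-1}$.

2) If $|t|\geq T>0$ on $J$, then $\|Z_K(J)\|\leq CK^{3/2}|J|^{2/3}\,T^{-5/6}\|F^{-1}g\|_1$.
\end{lemma}

\begin{proof}
Let $z=|x|$. An integration by parts in $\rho$ gives
\begin{equation}\label{ibp}
D_K(\tau,x)=\frac{4\pi}{i\tau}\int_0^\infty d\rho\ e^{-i\tau\omega}\Big\{\omega\chi_K^2\cos\rho z+(\omega\chi_K^2)'\,\frac{\sin\rho z}z\Big\}.
\end{equation}
Together with the trivial bound $CK^3$, this proves Part 1.

By (\ref{ibp}), the norm of $D_K(t)$ in $L^2(dz)$ is at most $CK^{3/2}/|t|$. That of $zD_K(t)$ is at most $CK^{3/2}$ by the Plancherel theorem. Hence that of $z^{1/6}D_K(t)$ is at most $CK^{3/2}|t|^{-5/6}$. In the subspace of angular momentum $l$, identified with $L^2(dz)$, the kernel of $e^{-i\tau P^2/2}$ has modulus
\[
|\tau|^{-1}(zz')^{1/2}\,|{\sf J}_{l+1/2}(zz'/|\tau|)|\leq|\tau|^{-2/3}(zz')^{1/6},
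\]
by the bound $|{\sf J}_\nu(x)|\leq x^{-1/3}$, $\nu>0$, for Bessel functions \cite{L}. Taking the Hilbert--Schmidt norm in each such subspace, we obtain for $t,s\in J$
\[
\|\overline{D_K(t)}\,e^{-i(t-s)P^2/2}D_K(s)\|\leq CK^3\,T^{-5/3}|t-s|^{-2/3}.
\]
Integrating over $J\times J$ shows that $\int_Je^{itP^2/2}D_K(t)e^{-itP^2/2}dt$ has norm at most $CK^{3/2}|J|^{2/3}T^{-5/6}$. Part 2 follows, since $Z_K(J)$ is a superposition of translates of that operator with a weight proportional to $F^{-1}g$.
\end{proof}

We shall use van der Corput's lemma \cite[Chapter VIII]{St}. If on an interval either $\phi'$ is monotone and $|\phi'|\geq a$, or $|\phi''|\geq a^2$, then $|\int e^{i\phi}b|\leq Ca^{-1}\|b\|_{BV}$. Here $\|b\|_{BV}$ is the supremum of $|b|$ plus the total variation of $b$.

\begin{lemma}\label{sphere}
Let $y$ and $\xi$ be the position and the momentum in $L^2(\R^3)$. If $\mu=0$, let $\Pi=1$. If $\mu>0$, let $K>K_0$, let $K'=K\omega(K)/\mu$, and let $\Pi$ be the projection on the set where $|\xi|\leq K/2+2c_0K'$ or $|\xi|\geq4K'$. Then for all $J$ and $\tau$
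\[
\Big\|\int_Jd\varsigma\ e^{i\varsigma\xi^2/2}D_K(\tau,y)\,e^{-i\varsigma\xi^2/2}\,\Pi\Big\|\leq C\log(1+K^2|J|)\,\frac K{1+K|\tau|}.
\]
\end{lemma}

\begin{proof}
Let $\zeta$ be the convolution of the characteristic function of $J$ with $K^2\phi(K^2\cdot)$, where $\phi$ is a Schwartz function of integral one with $F\phi$ supported in $[-c_0/2,c_0/2]$. The two functions differ by at most $C\min(|J|,K^{-2})$ in $L^1$. By Lemma \ref{decay}, part 1, we may therefore replace $\int_Jd\varsigma$ by $\int\zeta(\varsigma)d\varsigma$. The $L^1$ norm of $F\zeta$ is at most $C\log(1+K^2|J|)$.

We decompose $L^2(\R^3)$ according to the energy $\xi^2/2$ and to the angular momentum $l$. Let $\kappa$ and $\kappa'$ be the final and initial values of $|\xi|$, and let $d=\kappa^2-\kappa'^2$, so that $|d|\leq c_0K^2$. By the Funk--Hecke formula and the Schur test in the energy, it suffices to prove that
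\begin{equation}\label{FH}
(\kappa\kappa')^{1/2}\Big|\int_0^\pi d\vartheta\,\sin\vartheta\ \chi_K^2(\rho)\,e^{-i\tau\omega(\rho)}\,{\sf P}_l(\cos\vartheta)\Big|\leq C\min(K,|\tau|^{-1}),
\end{equation}
where $\rho^2=\kappa^2+\kappa'^2-2\kappa\kappa'\cos\vartheta$ and ${\sf P}_l$ is the Legendre polynomial. The integral is restricted to the interval where $K\leq\rho\leq(1+c_0)K$, and vanishes unless $\kappa,\kappa'\geq K/3$. Denoting $d/d\vartheta$ by a dot, we have $\omega\dot\omega=\kappa\kappa'\sin\vartheta$. Since $|{\sf P}_l|\leq1$, this gives the bound $CK$.

A direct computation gives
\[
\dot\rho^2=\kappa'^2-\frac{(\rho^2-d)^2}{4\rho^2},\qquad
\omega\ddot\omega=\frac{\mu^2\dot\rho^2}{\omega^2}-\frac{\rho^2}4+\frac{d^2}{4\rho^2}.
\]
For $\mu>0$ we have $K'\geq K$, and the restriction on $\kappa'$ implies that $\dot\rho^2\leq3c_0K'^2$ or $\dot\rho^2\geq15K'^2$. In all cases therefore $|\omega\ddot\omega|\geq K^2/5$. Thus $|\ddot\omega|\geq cK$, and $\dot\omega$ is monotone.

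Let $\nu=l+1$. The formula of Stieltjes \cite[Section 4.8]{Sz} reads
\[
{\sf P}_l(\cos\vartheta)=\frac2\pi\,{\rm Im}\Big\{e^{i\nu\vartheta}\int_0^1dz\ z^l(1-z)^{-1/2}(1-ze^{2i\vartheta})^{-1/2}\Big\}.
\]
We use it where $\nu\sin\vartheta>1$, and write ${\sf P}_l=\sum_{n=0,\pm\nu}e^{in\vartheta}b_n(\vartheta)$, where $b_0$ is the restriction of ${\sf P}_l$ to $\nu\sin\vartheta\leq1$. Since $|1-ze^{2i\vartheta}|\geq\sin\vartheta$,
\begin{equation}\label{b}
|b_{\pm\nu}|+\sin\vartheta\,|\dot b_{\pm\nu}|\leq C(\nu\sin\vartheta)^{-1/2}\qquad\hbox{for }\nu\sin\vartheta>1 .
\end{equation}
By Bernstein's inequality, the derivative of ${\sf P}_l(\cos\vartheta)$ is bounded by $l$. Hence $\|b_n\|_{BV}\leq C$ for the three values of $n$.

On the subinterval where $|\tau|\dot\omega\geq2|n|$, we take $\omega$ as integration variable. The derivative $-\tau+n/\dot\omega$ of the phase is monotone and at least $|\tau|/2$ in modulus. The amplitude $(\kappa\kappa')^{-1/2}\omega\chi_K^2b_n$ is bounded in $BV$. The contribution is at most $C/|\tau|$.

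On the complementary subinterval, $n=\pm\nu$ and $\kappa\kappa'\sin\vartheta\leq C\nu K/|\tau|$. By (\ref{b}), the amplitude $(\kappa\kappa')^{1/2}\sin\vartheta\,\chi_K^2b_n$ has $BV$ norm at most $C(K/|\tau|)^{1/2}$ there. The second derivative of the phase with respect to $\vartheta$ is at least $cK|\tau|$ in modulus. The contribution is again at most $C/|\tau|$, which proves (\ref{FH}).
\end{proof}

The next lemma is the basic estimate of this section. It involves no localization of the field.

\begin{lemma}\label{square}
Let $J_i$ be disjoint intervals with $L/2<|J_i|\leq L$, contained in an interval of length $T$. Then
\[
\sum_i\|Z_K(J_i)\|^2\leq C\log(1+K^2L)\,\log(2+KT)\,\|\chi_Kg\|_2^2 .
\]
\end{lemma}

\begin{proof}
Choose unit vectors $u_i,u_i'$ with $\|Z_K(J_i)\|\leq C|(u_i',Z_K(J_i)u_i)|$. The last scalar product equals $\int\chi_Kg\,\beta_i\,dk$, where
\[
\beta_i(k)=\chi_K\int_{J_i}dt\,e^{-it\omega}\,(u_i',e^{ik\cdot(x+tP)}u_i).
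\]
Let $G_{ij}=\int\beta_i\bar\beta_j\,dk$. The sum to be estimated is at most $C\|\chi_Kg\|_2^2$ times the norm of the matrix $G$. It therefore suffices to bound $\sum_j|G_{ij}|$ by the product of the two logarithms.

If $\mu>0$, we make that choice more precise. We tile momentum space by cubes, of side $c_0K'$ if $K>K_0$ and of side $1$ if $K=K_0$. Since $Z_K$ changes the momentum by at most $2K$, its norm is at most $C$ times the supremum of the norms of its restrictions to the cubes. We may thus assume that $Fu_i$ is supported in a cube $Q_i$, and $Fu_i'$ in $Q_i+{\rm supp}\,\chi_K$.

We regard $G_{ij}$ as a matrix element for two particles. Let $y=x_1-x_2$, $\xi=(P_1-P_2)/2$ and $v=(P_1+P_2)/2$. Then $\xi$ is conjugate to $y$, and $v$ commutes with both. With $\tau=t-s$ and $\varsigma=t+s$ we have $tP_1-sP_2=\varsigma\xi+\tau v$, so that
\begin{equation}\label{G}
G_{ij}=\int_{J_i}dt\int_{J_j}ds\,\big(u_i'\otimes u_j,\ e^{i\varsigma\xi^2/2}D_K(\tau,y+\tau v)\,e^{-i\varsigma\xi^2/2}\,u_i\otimes u_j'\big).
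\end{equation}

\smallskip\noindent{\it Case 1: $\mu=0$ or $K>K_0$.} If $\mu>0$, we distribute the cubes into a bounded number of classes, such that distinct cubes of one class are at distance at least $10K'$. We treat the indices of each class separately. Then $u_i\otimes u_j'$ lies in the range of the projection $\Pi$ of Lemma \ref{sphere}, the two alternatives corresponding to $Q_i=Q_j$ and $Q_i\neq Q_j$.

In (\ref{G}) we integrate first over $\varsigma$, which runs over an interval of length at most $2L$. The shift by $\tau v$ is a conjugation with $e^{i\tau v\cdot\xi}$, which commutes with $\xi$. Lemma \ref{sphere} gives
\[
|G_{ij}|\leq C\log(1+K^2L)\int_{J_i-J_j}\frac{K\,d\tau}{1+K|\tau|}.
\]
For fixed $i$, the intervals $J_i-J_j$ lie in $[-T,T]$ and have bounded overlap. The result follows.

\smallskip\noindent{\it Case 2: $\mu>0$ and $K=K_0$.} We now integrate first over $\tau$. By the stationary phase method, for $\tau\geq1$ and uniformly in $x$,
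\[
D_{K_0}(\tau,x)=\tau^{-3/2}\,b(x/\tau)\exp\big(-i\mu(\tau^2-x^2)^{1/2}\big)+O(\tau^{-5/2}),
\]
where $b$ is smooth and supported in a ball centered at the origin of radius $1-2c<1$. Let $x=y+\tau v$ with $y,v\in\R^3$, and let $h=(\tau^2-x^2)^{1/2}$. The set of $\tau\in[R,2R]$ where $|x|\leq(1-2c)\tau$ is an interval. On it, $b(x/\tau)$ is bounded in $BV$ and
\[
hh'=\tau-x\cdot v,\qquad hh''=1-v^2-h'^2\leq0 .
\]
If $|v|\leq1+c$, then $h'\geq c$. Otherwise $|h''|\geq c/R$. By van der Corput's lemma, the integral of $D_{K_0}(\tau,y+\tau v)$ over any subinterval of $[R,2R]$, $R\geq1$, is therefore $O(1/R)$, uniformly in $y$ and $v$. Negative $\tau$ are treated by complex conjugation. Summing over dyadic $R$ if $L\geq1$, and using $|D_{K_0}|\leq C\langle\tau\rangle^{-3/2}$ if $L\leq1$, we obtain
\[
|G_{ij}|\leq CL\min(1,L)\,\big(1+{\rm dist}(J_i,J_j)\big)^{-1}.
\]
This suffices if $L\leq1$. If $L\geq1$, it takes care of all $j$ with ${\rm dist}(J_i,J_j)\geq L$. The number of other $j$ is bounded, and $|G_{ij}|^2\leq G_{ii}G_{jj}$. It remains to prove that $G_{ii}\leq C\log^2(1+L)$ for $L\geq1$.

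Let $m_0(E)=\min(L,2/|E|)$. We write $\beta_i(k)$ as an integral over the momentum of the particle and apply the Schwarz inequality. This gives
\[
G_{ii}\leq\sup_{|q-q'|\leq3}\ \int_{|k|\leq2K_0}dk\ m_0(E_+)\,m_0(E_-),\qquad E_\pm=v\cdot k-\omega\pm\Gamma(k),
\]
where now $v=(q+q')/2$ and $\Gamma(k)=(k^2+(q-q')\cdot k)/2$.

Let first $|v|\geq v_0$, with $v_0=v_0(\mu)$ large. We replace the component of $k$ along $v$ by $z=(v\cdot k-\omega+\mu)/|v|$. That change of variables is close to the identity in $C^2$ on bounded sets, so that in the new variables $\Gamma$ has Hessian at least $1/2$ on the ball of radius $2$. On each plane section $z={\rm const}$ of that ball, the image of the Lebesgue measure under $\Gamma$ has density at most $4\pi$, as one sees in polar coordinates centered at the minimum point. The image of $dk$ under $(E_+,E_-)$ thus has density at most $C/|v|$, and $|E_\pm|\leq C|v|$. The integral is at most
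\[
C|v|^{-1}\log^2(1+L|v|)\leq C\log^2(1+L).
\]
Finally we choose $K_0$ so small that $|E_\pm|\geq\mu/2$ for $|v|\leq v_0$. The integral is then bounded in that case too.
\end{proof}

In order to keep track of the weight $\Lambda$, we define for a bounded operator $B$ in $L^2(\R^{3p})$
\[
[B]=\sup_{y\in\R^{3p}}|y|^{-1/10}\,\|\tau_yB\tau_y^*-B\|,\qquad\tn B=\|B\|+[B],
\]
where $\tau_y$ is the translation by $y$. One has $[B_1B_2]\leq[B_1]\|B_2\|+\|B_1\|[B_2]$. In particular the norm $\tn\cdot$ is submultiplicative.

\begin{lemma}\label{alg}
One has $\|B\|_{(0)}\leq C\tn B$. If $B$ is unitary, then $\|\Lambda^{1/2}B\Lambda^{-1/2}\|^2\leq C\log(2+[B])$.
\end{lemma}

\begin{proof}
The squared norm in the Sobolev space $H^{1/20}$ is equivalent to $\|\psi\|^2+\int_{|y|\leq1}|y|^{-3p-1/10}\|(\tau_y-1)\psi\|^2dy$. Hence, with $\Lambda_1=\log(e+H_{01})$,
\begin{equation}\label{sob}
B^*e^{\Lambda_1/20}B\leq C\tn B^2e^{\Lambda_1/20},
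\end{equation}
and the same holds for $B^*$. The block of $B$ between the spectral subspaces $i\leq\Lambda_1<i+1$ and $j\leq\Lambda_1<j+1$ therefore has norm at most $C\tn Be^{-|i-j|/40}$. Since $B$ commutes with $N$, the Schur test gives the first statement. The second one follows from (\ref{sob}) and the operator monotonicity of the logarithm.
\end{proof}

Let $0<\theta\leq1/20$ and $1/r=1/2+\theta$. We measure the effect of the classical field during an interval $I$ by
\[
w(I)=\sup\Big\{\sum_i\big(\tn{X(J_i)}/\ep(J_i)\big)^r\Big\}^{1/r},
\]
where the supremum is over the finite families of disjoint subintervals of $I$. As functions of $I$, $w$ is subadditive and $w^r$ is superadditive. Moreover $w$ is subadditive in $\alpha$.

\begin{prop}\label{var}
Let $\alpha\in L^2$, $T\geq3$, $\theta=(20\log T)^{-1}$ and $|I|\leq T$. Then $w(I)$ is finite and continuous in the endpoints of $I$, and the following estimates hold.

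1) $w(I)\leq C\log^2T\,\|\langle k\rangle^{9/20}g\|_2$.

2) If $I$ is divided into intervals $I_m$ of length at most $L_0$, with $L_0\geq1$, then
\[
\Big(\sum_mw(I_m)^r\Big)^{1/r}\leq CL_0^{1/4}\log^{1/2}T\,\|\alpha\|_2 .
\]

3) If $\log^4(e+|x|)F^{-1}\gamma\in L^2$ and $I=\pm[T,2T]$, then $w(I)\leq C_\alpha\log^{-2}T$.
\end{prop}

\begin{proof}
The function $y\mapsto\tau_yZ_K\tau_y^*$ has its spectrum in $|k|\leq2K$. By Bernstein's inequality, $\tn{Z_K}\leq C\langle K\rangle^{1/10}\|Z_K\|$. For $L\leq2T$, let $Q(L)^2$ be the supremum of $\sum_i\tn{X(J_i)}^2$ over disjoint $J_i\subset I$ with $L/2<|J_i|\leq L$. By Lemma \ref{square},
\[
Q(L)\leq C\sum_K\langle K\rangle^{1/10}\log^{1/2}(1+K^2L)\,\log^{1/2}(2+KT)\,\|\chi_Kg\|_2 .
\]
For $K\geq1$ we use $\log(1+K^2L)\leq CK^{2/3}\min(L^{1/3},\log T)$ and $1/10+1/3<9/20$. For $K\leq1$ we use either the Schwarz inequality and $\sum_{K\leq1}\log(1+K^2L)\leq C\min(L,\log^2T)$, or the bounds $\|\chi_Kg\|_2\leq CK^{-1/2}\|\alpha\|_2$ and $\sum_KK^{-1/2}\log^{1/2}(1+K^2L)\leq CL^{1/4}$. We obtain respectively
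\begin{align}
Q(L)&\leq C\min(1,L)^{1/6}\log^{3/2}T\,\|\langle k\rangle^{9/20}g\|_2,\label{Q1}\\
Q(L)&\leq C(L^{1/6}+L^{1/4})\log^{1/2}T\,\|\alpha\|_2 .\label{Q2}
\end{align}
We sort an arbitrary disjoint family according to length, with $L\in2^{\mathbb Z}$. There are at most $2T/L$ intervals in each group, and $(2T/L)^\theta\leq C\max(1,L^{-1/20})$. By the H\"older inequality,
\[
\sum_i\big(\tn{X(J_i)}/\ep(J_i)\big)^r\leq C\sum_{L<2\max|J_i|}\big(\max(1,L^{-3/20})\,Q(L)\big)^r .
\]
Since $3/20<1/6$, Parts 1 and 2 follow from (\ref{Q1}) and (\ref{Q2}). It also follows that $w(J)\to0$ uniformly as $|J|\to0$. Together with subadditivity, this gives continuity.

For Part 3, let $R=T^{1/30}$, let $\gamma_R$ be obtained from $\gamma$ by restricting $F^{-1}\gamma$ to $|x|\leq R$, and let $g'=\sum_{K\leq R}\chi_K^2\langle k\rangle^{-1/2}\gamma_R$. Then
\[
\|\langle k\rangle^{9/20}(g-g')\|_2\leq C_\alpha(R^{-1/20}+\log^{-4}R)\leq C_\alpha\log^{-4}T,
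\]
and Part 1 applies to $g-g'$. The Fourier transform of $\langle k\rangle^{-1/2}$ is integrable, so that $\|F^{-1}(\langle k\rangle^{-1/2}\gamma_R)\|_1\leq C_\alpha R^{3/2}$. By Lemma \ref{decay}, the contribution of $g'$ to $\tn{X(J)}$ is at most $C_\alpha R^4|J|^{2/3}T^{-5/6}$. Since $2/3-1/10>1/r$, its contribution to $w(I)$ is at most $C_\alpha R^4T^{-1/6}=C_\alpha T^{-1/30}$.
\end{proof}

We pass from $X$ to $V$ by means of an inequality of Young \cite{Yo}, whose proof we recall.

\begin{lemma}\label{young}
Let $R$ map the subintervals of $I$ into a normed space, with $\|R(J)\|=O(|J|^2)$. Assume that $\|\delta R\|\leq\phi(J)\,w_0(J)^a|J|^b$ whenever $J=J'\cup J''$, where $\phi$ is nondecreasing, $w_0\geq0$ is superadditive, $a,b\geq0$ and $1<a+b\leq2$. Then
\[
\|R(J)\|\leq C(a+b-1)^{-1}\phi(J)\,w_0(J)^a|J|^b .
\]
\end{lemma}

\begin{proof}
The function $(w_0(J)^a|J|^b)^{1/(a+b)}$ is superadditive. In a partition of $J$ into $n+1$ intervals $J_i$, one can therefore merge two neighbours so as to change $\sum_iR(J_i)$ by at most $(2/n)^{a+b}\phi(J)w_0(J)^a|J|^b$. We iterate, and then let the mesh of the initial partition tend to zero.
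\end{proof}

We say that $I$ is {\it $\eta$-small} if $w(I)\leq\eta\theta$ for some $\theta\in(0,1/20]$. On such an interval, $w$ and $r$ refer to that $\theta$.

In the proofs we can assume that $\alpha$ has compact support. Indeed let $\alpha_n=\zeta(k/n)\alpha$, where $\zeta\in C_0^\infty$ is the characteristic function, in the probabilistic sense, of a probability density. The field associated with $\alpha_n$ is an average of translates of $A$, so that $w$ does not increase when $\alpha$ is replaced by $\alpha_n$. Furthermore $\alpha_n\to\alpha$ in $L^2$, so that $V$ and, for fixed $\lambda$, $W$ converge strongly.

\begin{prop}\label{S}
There exists $\eta_0\in(0,1]$ with the following property. Let $I=[t_0,t_1]$ be $\eta_0$-small and let $S(t)=e^{itH_0}V(t,t_0)e^{-it_0H_0}$. Then for $J=[s,t]\subset I$
\[
\tn{S(t)-S(s)}\leq2\,\ep(J)\,w(J).
\]
\end{prop}

\begin{proof}
The operator $S(t)$ acts only on the particles. Let $\alpha$ have compact support. Then $\tn{{\cal A}(t)}$ is bounded, so that $R(J)=S(t)-S(s)+iX(J)S(s)$ is $O(|J|^2)$ in that norm. We add to $w(J)^r$ an arbitrarily small multiple of $|J|$, which is removed at the end. Then the supremum $\Gamma$ of $\tn{S(t)-S(s)}/(\ep(J)w(J))$ is finite. Since $\delta R=iX(J'')(S(s)-S(u))$, Lemma \ref{young} with $w_0=w^r$, $a=1+2\theta$ and $b=0$ gives $\tn{R(J)}\leq C\theta^{-1}\Gamma\ep(J)^2w(J)^2$. Moreover $\tn{S(s)}\leq1+\Gamma w(I)$. Hence $\Gamma\leq1+C\eta_0\Gamma$, and $\Gamma\leq2$ for $\eta_0$ small.
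\end{proof}

\section{The limit $\lambda\to0$}

We first compare $W$ and $V$ on an $\eta$-small interval of arbitrary length. We denote by $\Pi_1$ the projection on the subspace with one boson.

\begin{prop}\label{loc}
Let $\alpha\in L^2$ and let $I=[t_0,t_1]$ be $\eta$-small, with $\eta\leq\eta_0$. Then, with constants independent of $\alpha$, $\lambda$ and $I$,

1) $\|(W(t_1,t_0)-V(t_1,t_0))\Lambda^{-1/2}\|\leq C\lambda\,\ell(I)$.

2) If $|I|\geq1$ and $\Psi\in\cal E$, then
\[
\|\Pi_1W(t_1,t_0)\Psi\|\geq\big(c-C\eta-C\lambda|I|^{1/2}\big)\,\lambda|I|^{1/2}.
\]
\end{prop}

\begin{proof}
Both estimates are preserved under strong limits. We may therefore assume that $\alpha$ is supported in $|k|\leq\sigma$ with $\sigma\geq3$, and replace $W$ by the operator $W_\sigma$ defined by (\ref{W}) with $e^{-itH_\sigma}$ instead of $U(t)$. Differentiation of the Weyl operators shows that $W_\sigma$ is the propagator of $H_\sigma+{\cal A}(t)$ (see the proof of \cite[Proposition 4.1]{GNV}). With $S$ as in Proposition \ref{S}, we set for $J=[s,t]\subset I$
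\[
\widetilde W(J)=S(t)^*e^{itH_0}W_\sigma(t,s)\,e^{-isH_0}S(s),\qquad\widetilde\varphi(t)=S(t)^*\varphi(t)S(t).
\]
These operators $\widetilde W$ are unitary and $\widetilde W(J)=\widetilde W(J'')\widetilde W(J')$. On ${\cal D}(N^{1/2})$ they satisfy the Duhamel formula
\begin{equation}\label{duh}
\widetilde W([s,t])=1-i\int_s^tdu\ \widetilde W([u,t])\,\big(\lambda\widetilde\varphi(u)+\lambda^2p\,e_\sigma\big).
\end{equation}
Let $\widetilde Y_1,\widetilde Y_2$ be defined by (\ref{Y}) with $\widetilde\varphi$ instead of $\varphi$. They also satisfy (\ref{chen}).

\smallskip\noindent{\it Step 1. Estimates of $\widetilde Y_1$ and $\widetilde Y_2$.} Let $R_m(J)=\widetilde Y_m(J)-S(s)^*Y_m(J)S(s)$. For fixed $\sigma$ and $\alpha$, one has $\|R_m(J)\|_{(m)}=O(|J|^2)$. By Propositions \ref{dyson} and \ref{S} and Lemma \ref{alg},
\begin{equation}\label{conj}
\|S(u)^*Y_m(J'')S(u)-S(s)^*Y_m(J'')S(s)\|_{(m)}\leq Cw(J)\,|J|^{1/2}\ell(J)^{m-1}.
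\end{equation}
For $m=1$ the operator on the left is $\delta R_1$. Lemma \ref{young} with $a=1/r$ and $b=1/2$ gives
\begin{equation}\label{R1}
\|R_1(J)\|_{(1)}\leq C\theta^{-1}w(J)|J|^{1/2}\leq C\eta|J|^{1/2}.
\end{equation}
Next, $\delta R_2$ is the sum of the operator in (\ref{conj}) with $m=2$ and of
\[
\widetilde Y_1(J'')\widetilde Y_1(J')-S(s)^*Y_1(J'')Y_1(J')S(s).
\]
By (\ref{Yest}), (\ref{conj}) and (\ref{R1}), $\|\delta R_2\|_{(2)}\leq C\theta^{-1}w(J)|J|^{9/10}\max(1,|J|)^{1/10}$. We apply Lemma \ref{young} with $b=9/10$, which produces no further factor $\theta^{-1}$, and obtain $\|R_2(J)\|_{(2)}\leq C\eta\,\ell(J)^2$. Hence, for a suitable constant $C_1$,
\begin{equation}\label{y}
\|\lambda\widetilde Y_1(J)\|_{(1)}\leq y(J),\qquad\|\lambda^2\widetilde Y_2(J)\|_{(2)}\leq y(J)^2,\qquad y(J)=C_1\lambda\,\ell(J).
\end{equation}

\smallskip\noindent{\it Step 2. The remainder.} Let $R=\widetilde W-1-\lambda\widetilde Y_1-\lambda^2\widetilde Y_2$. Iterating (\ref{duh}) shows that $\|R(J)\Lambda^{-3/2}\|=O(|J|^2)$ for fixed $\sigma$. There is therefore a smallest $\Gamma\geq1$ such that
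\[
\|R(J)\Lambda^{-3/2}\|\leq\Gamma^3y(J)^3\qquad\hbox{for all }J\subset I .
\]
Let $z=\Gamma y(J)$. On the spectral subspace $\Lambda^{1/2}\leq1/z$ we use that bound and (\ref{y}). On its complement we use unitarity and (\ref{y}). This gives
\begin{equation}\label{int}
\|(\widetilde W(J)-1)\Lambda^{-1/2}\|\leq5z,\qquad\|(\widetilde W(J)-1-\lambda\widetilde Y_1(J))\Lambda^{-1}\|\leq5z^2 .
\end{equation}
On the other hand, by (\ref{chen}),
\begin{align*}
R(J)={}&\widetilde W(J'')R(J')+R(J'')+\big(\widetilde W(J'')-1-\lambda\widetilde Y_1(J'')\big)\lambda\widetilde Y_1(J')\\
&+\big(\widetilde W(J'')-1\big)\lambda^2\widetilde Y_2(J').
\end{align*}
We take for $J'$ and $J''$ the two halves of $J$, so that $y(J')=y(J'')\leq2^{-2/5}y(J)$. Then (\ref{y}) and (\ref{int}) yield
\[
\|R(J)\Lambda^{-3/2}\|\leq2^{-6/5}(2\Gamma^3+5\Gamma^2+5\Gamma)\,y(J)^3 .
\]
If $\Gamma>1$, its minimality implies $\Gamma^3\leq2^{-1/5}\Gamma^3+5\Gamma^2$. Hence $\Gamma\leq40$.

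\smallskip\noindent{\it Step 3. Conclusion.} We have
\[
W_\sigma(t_1,t_0)=V(t_1,t_0)\,e^{-it_0H_0}\,\widetilde W(I)\,e^{it_0H_0}.
\]
Since $\Lambda$ commutes with $H_0$, Part 1 follows from the first estimate in (\ref{int}). Since $V$ commutes with $\Pi_1$, $S(t_0)=1$ and $\Lambda$ is bounded on $\cal E$, Part 2 follows from the second estimate in (\ref{int}), from (\ref{R1}) and from Proposition \ref{dyson}, part 2.
\end{proof}

We can now prove the main estimate.

\begin{prop}\label{main}
Let $\mu\geq0$, $\alpha\in L^2$ and $\gamma=\langle k\rangle^{1/2}f\alpha$. There exists $C$, depending only on $p$, $\mu$ and $\alpha$, such that for all $\lambda>0$, all $t,s\in\R$ and all $\Psi\in{\cal D}(\Lambda^{1/2})$
\[
\|(W(t,s)-V(t,s))\Psi\|\leq C\,\lambda\,\Theta(T)\,\|\Lambda^{1/2}\Psi\|,\qquad T=3+|t-s| ,
\]
where

(a) $\Theta(T)=T^{1/2}\log^4T$ if $\gamma\in L^2$, and in particular for every $\alpha$ if $\mu>0$,

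(b) $\Theta(T)=T^{1/2}$ if $\log^4(e+|x|)\,F^{-1}\gamma\in L^2$,

(c) $\Theta(T)=T^{2/3}\log^2T$ in general.

\noindent Consequently $W(t,s)-V(t,s)$ tends to zero strongly as $\lambda\to0$, uniformly for $|t-s|\leq T_\lambda$, whenever $\lambda\,\Theta(3+T_\lambda)\to0$.
\end{prop}

\begin{proof}
In this proof constants may depend on $\alpha$. Time reversal replaces $\alpha(k)$ by $\bar\alpha(-k)$ and preserves the assumptions, so that we may assume $s<t$. Suppose that $I=[s,t]$ is divided into $n$ intervals $I_m=[t_{m-1},t_m]$ which are $\eta_0$-small. We write
\[
W(t,s)-V(t,s)=\sum_mW(t,t_m)\big(W(t_m,t_{m-1})-V(t_m,t_{m-1})\big)V(t_{m-1},s).
\]
The seminorm $[\,\cdot\,]$ is subadditive on products of unitary operators. By Proposition \ref{S}, $[e^{it_mH_0}V(t_m,s)e^{-isH_0}]\leq2\sum_iw(I_i)$. Lemma \ref{alg} and Proposition \ref{loc} then give
\begin{equation}\label{sum}
\|(W(t,s)-V(t,s))\Lambda^{-1/2}\|\leq C\lambda\,\log^{1/2}\Big(2+\sum_mw(I_m)\Big)\sum_m\ell(I_m).
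\end{equation}
By the Schwarz inequality, the right-hand side is at most
\begin{equation}\label{n}
C\lambda\,\log^{1/2}(2+n)\,\big(n+(nT)^{1/2}\big).
\end{equation}
Let $\theta=(20\log T)^{-1}$. Since $w$ is continuous and $w^r$ is superadditive, any $J\subset I$ can be divided into at most $1+(w(J)/\eta_0\theta)^r$ intervals which are $\eta_0$-small.

In case (a), Proposition \ref{var}, part 1 gives $n\leq C\log^6T$, and the result follows from (\ref{n}).

In case (c), we first divide $I$ into $O(T^{1/3})$ intervals of length at most $L_0=T^{2/3}$, and then subdivide each of them. Proposition \ref{var}, part 2 gives $n\leq CT^{1/3}\log^3T$, and we use (\ref{n}) again.

In case (b), we use the intervals $\pm[2^j,2^{j+1}]$, each with its own $\theta=(20\log2^j)^{-1}$. By Proposition \ref{var}, part 3, they satisfy $w\leq Cj^{-2}$ and are $(C/j)$-small. They are thus $\eta_0$-small for $j\geq j_0$. We divide $[-2^{j_0},2^{j_0}]$ into finitely many $\eta_0$-small intervals, and take for the $I_m$ the intersections of $I$ with all those intervals. Then $\sum_mw(I_m)\leq C$. At most two of the intervals meeting $I$ are not contained in $I$, and the lengths of the dyadic ones grow geometrically. Hence $\sum_m\ell(I_m)\leq CT^{1/2}$, and we conclude by (\ref{sum}).

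The last statement follows from the density of ${\cal D}(\Lambda^{1/2})$ and from unitarity.
\end{proof}

We finally show that the rate and the time scale cannot be improved.

\begin{prop}\label{opt}
1) There exists $c>0$, depending only on $p$ and $\mu$, with the following property. For any $\alpha\in L^2$ and $T\geq1$ there exists $s_0$ such that
\[
\|(W(s+T,s)-V(s+T,s))\Psi\|\geq c\,\lambda\,T^{1/2}
\]
for all $s\geq s_0$, all $\Psi\in\cal E$ and all $\lambda$ with $\lambda^2T\leq c$.

2) Let $\alpha$ be as in case (b) of Proposition \ref{main}, and let $T_\lambda>0$. Then
\begin{equation}\label{iff}
\lim_{\lambda\to0}\ \sup_{|t|\leq T_\lambda}\|(W(t,0)-V(t,0))\Psi\|=0\qquad\hbox{for all }\Psi\in\cal H
\end{equation}
if and only if $\lambda^2T_\lambda\to0$.
\end{prop}

\begin{proof}
1) Let $\theta=(20\log(3+T))^{-1}$. Then $w([s,s+T])$ tends to zero as $s\to\infty$. For $\alpha\in C_0^\infty(\R^3\setminus\{0\})$ this follows from Lemma \ref{decay}, and it extends to $L^2$ by Proposition \ref{var}, part 2. Since $\Pi_1V(s+T,s)\Psi=0$, the result follows from Proposition \ref{loc}, part 2.

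2) The condition is sufficient by Proposition \ref{main}. Conversely, suppose that $\lambda^2T_\lambda\geq4a>0$ along a sequence $\lambda\to0$. We may take $a$ as small as we wish. Choose $T=2^j$ with $a\leq\lambda^2T\leq2a$, so that $2T\leq T_\lambda$ and $j\to\infty$.

By Propositions \ref{var} and \ref{S}, $e^{itH_0}V(t,0)$ converges in norm to a unitary operator $S_+$ as $t\to\infty$. Let $\Psi=S_+^*\Psi_0$ with $\Psi_0\in\cal E$. Then $V(T,0)\Psi$ differs by $o(1)$ from $e^{-iTH_0}\Psi_0\in\cal E$. The interval $[T,2T]$ is $\eta$-small with $\eta\to0$. By Proposition \ref{loc}, part 2, the norm of
\[
(W-V)(2T,T)\,V(T,0)\Psi=(W-V)(2T,0)\Psi-W(2T,T)\,(W-V)(T,0)\Psi
\]
is at least $c\,a^{1/2}-o(1)$. This contradicts (\ref{iff}).
\end{proof}

The lower bound in Part 1 comes from the component with one boson. It therefore remains true if $V$ is replaced by any evolution which conserves $N$. In particular no correction of the dynamics of the particles can improve it.

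\end{document}
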